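\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pt}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\lk}{\lambda_k^{p,q}}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbb P}

\begin{document}

\title[Stability of the Hodge spectrum]{Lipschitz stability of the Hodge spectrum in the K\"ahler potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on any compact K\"ahler manifold and in every bidegree, the
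reciprocals of the positive eigenvalues of the Hodge Laplacian move by at most
$2\osc\xi$ when the metric is changed by $\ddb\xi$. Nothing is assumed about
curvature, volume or diameter, and the constant $2$ is optimal. It follows that,
inside the K\"ahler cone, an entropy bound on the volume form gives uniform
eigenvalue bounds for forms of all degrees. Under the same bound, weak
convergence of the metrics implies convergence of the whole Hodge spectrum. The
limit depends only on the limiting current, although the Gromov--Hausdorff limit
does not. The proof rests on a first variation formula for eigenforms of lowest
degree.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of spectral geometry is to find out how much must be known about
a metric in order to control its eigenvalues. For the Laplacian on functions, a
lower bound on the Ricci curvature and an upper bound on the diameter suffice,
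and the eigenvalues are then continuous under measured Gromov--Hausdorff
convergence \cite{Fuk,CC}. For differential forms much more is usually needed.
The Bochner formula involves the full curvature tensor, and small eigenvalues can
appear even when this tensor is bounded \cite{CoC,Lott}. The standard
curvature-free tool is a theorem of Dodziuk \cite{Dod}, which compares the
spectra of two bi-Lipschitz equivalent metrics.

Now let $X$ be a compact K\"ahler manifold of complex dimension $n$. Two
cohomologous K\"ahler metrics are related by
\begin{equation}\label{pot}
\omega'=\omega+\ddb\xi .
\end{equation}
Dodziuk's theorem needs two derivatives of $\xi$. The theory of the complex
Monge--Amp\`ere equation \cite{Ko1}, on the other hand, controls $\xi$ itself,
and does so under a mere entropy bound on the volume form. Guo, Phong, Song and
Sturm showed that such a bound also controls the Sobolev constant, the heat
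kernel and the eigenvalues on \emph{functions} \cite{GPSS1,GPSS2}; see also
\cite{GT}. Their arguments use the maximum principle and the scalar Green
function, neither of which is available for forms.

This paper addresses the resulting questions: \emph{does an entropy bound,
without any curvature bound, control the spectrum on forms of every degree, and
does that spectrum converge when the metrics converge only weakly?} We answer
both affirmatively for classes in the interior of the K\"ahler cone. To our
knowledge neither was known in general bidegree.

Both answers come from one inequality. Let $\lk(\omega)$ be the $k$-th positive
eigenvalue of the $\db$-Laplacian on $(p,q)$-forms. For any two K\"ahler metrics
related by \eqref{pot} we show that
\begin{equation}\label{main1st}
\left|\frac1{\lk(\omega')}-\frac1{\lk(\omega)}\right|\le 2\osc\xi ,
\qquad \osc\xi:=\max\xi-\min\xi .
\end{equation}
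The constant does not depend on $X$, $n$, $p$, $q$, $k$ or the metrics, which may
be arbitrarily collapsed. In particular, fast oscillations of a K\"ahler metric
leave no trace in the limit of its spectrum, although they do change the limit of
its distance function.

Our approach is to differentiate the eigenvalues along the segment from $\omega$
to $\omega'$. The Hodge star is not polynomial in the metric, so a direct
computation gives little. However, every positive eigenvalue $\lambda$ has an
eigenform $\gamma$ of lowest degree, and such a form solves an equation that is
polynomial in $\omega$. All derivatives can then be moved off $\xi$. For
$\|\gamma\|=1$ the result is
\begin{equation}\label{var1st}
\dot\lambda=\int_X\xi\,\Big(\lambda^2|\gamma|^2-\lambda|\pt\gamma|^2
-\lambda|\db\gamma|^2+|\pt\db\gamma|^2\Big)\ud V .
\end{equation}
By the K\"ahler identities each of the four densities has integral exactly
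$\lambda^2$, whatever the curvature. This gives \eqref{main1st}.

We next describe the closest earlier work. For functions, formula \eqref{var1st}
is due to Apostolov, Jakobson and Kokarev \cite{AJK}, who used it to study
extremal metrics. The action of the K\"ahler operators on the eigenspaces of the
Hodge Laplacian was analyzed by Jakobson, Strohmaier and Zelditch \cite{JSZ}. The
idea of obtaining curvature-free estimates for forms by integrating the K\"ahler
form by parts goes back to Donnelly--Fefferman \cite{DF} and Gromov \cite{Gro},
who assume that it has a bounded primitive. On the side of convergence, Honda
\cite{Hon} treats $1$-forms under two-sided Ricci bounds without collapsing, and
Bei \cite{Bei} treats $(n,0)$-forms for smoothly degenerating Hermitian metrics.
Guo, Song and Sturm \cite[\S5.3]{GSS} prove convergence of scalar eigenvalues for
regularizations that converge smoothly on a dense open set. Small scalar
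eigenvalues in degenerating families are studied by Cao \cite{Cao}.

Section \ref{sec2} introduces eigenforms of lowest degree and states the results.
Section \ref{sec3} collects the estimates on potentials that follow from an
entropy bound. In Section \ref{sec4} we prove \eqref{var1st} and
\eqref{main1st} and pass to the limit. Section \ref{sec5} shows that
\eqref{main1st} is sharp and compares spectral convergence with other notions of
convergence.

\section{The Hodge Laplacian and its eigenforms of lowest degree}\label{sec2}

Throughout, $X$ is a compact connected K\"ahler manifold of dimension $n\ge1$.
For a K\"ahler form $\omega$ we write $\omega^{[r]}=\omega^r/r!$, with
$\omega^{[r]}=0$ if $r<0$, and $\ud V=\omega^{[n]}$. The pointwise norm $|\cdot|$
makes the $dz^j$ orthonormal where $\omega=i\sum dz^j\wedge d\bar z^j$, and
$\|\cdot\|$ is the norm of $L^2(\ud V)$.

\subsection{K\"ahler identities}
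We recall some standard facts from \cite[Ch.~VI]{Dem}. Let $L=\omega\wedge\cdot$
and let $\Lambda$ be its adjoint. Then
\begin{equation}\label{KI}
[\Lambda,\pt]=i\db^*,\qquad [\Lambda,\db]=-i\pt^*,\qquad
\pt^*\db=-\db\pt^*,\qquad
\square:=\db\db^*+\db^*\db=\pt\pt^*+\pt^*\pt .
\end{equation}
The operator $\square$ is half the Hodge--de Rham Laplacian. It commutes with
$\pt,\db,\pt^*,\db^*,L$ and $\Lambda$, and on functions
$\square u=-\tr_\omega\ddb u$. Its kernel on $(p,q)$-forms has dimension
$h^{p,q}(X)$, independently of $\omega$. We list its positive eigenvalues on
$(p,q)$-forms, with multiplicity, as
\[
0<\lambda_1^{p,q}(\omega)\le\lambda_2^{p,q}(\omega)\le\cdots .
\]

A form $\alpha$ is primitive if $\Lambda\alpha=0$. Primitive forms of degree
greater than $n$ vanish. If $\alpha$ is primitive of type $(p,q)$, with $d=p+q$
and $r=n-d\ge0$, then pointwise
\begin{equation}\label{HR}
\Lambda L\alpha=r\alpha,\qquad L^{r+1}\alpha=0,\qquad
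\eps_{p,q}\,\alpha\wedge\bar\alpha\wedge\omega^{[r]}=|\alpha|^2\ud V,
\end{equation}
where $\eps_{p,q}=i^{p-q}(-1)^{d(d-1)/2}$. These signs satisfy
\begin{equation}\label{signs}
\eps_{p+1,q}=i(-1)^d\eps_{p,q},\qquad
\eps_{p,q+1}=-i(-1)^d\eps_{p,q},\qquad
\eps_{p+1,q+1}=-\eps_{p,q}.
\end{equation}
Finally, $\ddb$ is a real operator, and Stokes' theorem gives
$\int_X\ddb\alpha\wedge\beta=\int_X\alpha\wedge\ddb\beta$.

\subsection{An eigenvalue equation that is polynomial in the metric}
We call a nonzero $(p,q)$-form $\gamma$ a \emph{lowest eigenform} with eigenvalue
$\lambda>0$ if
\[
\square\gamma=\lambda\gamma,\qquad \Lambda\gamma=0,\qquad
\pt^*\gamma=0,\qquad\db^*\gamma=0 .
\]
The last three operators lower the degree and commute with $\square$. Hence an
eigenform of pure type whose degree is the smallest possible for $\lambda$ is a
lowest eigenform.

\begin{lem}\label{lem:lowest}
Let $\gamma$ be a lowest eigenform of type $(p,q)$ with eigenvalue $\lambda$. Put
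$r=n-p-q$, $\eps=\eps_{p,q}$ and $\sigma=\ddb\gamma$. Then $r\ge1$,
\begin{equation}\label{norms}
\|\pt\gamma\|^2=\|\db\gamma\|^2=\lambda\|\gamma\|^2,\qquad
\|\sigma\|^2=\lambda^2\|\gamma\|^2,
\end{equation}
and the following identities hold pointwise:
\begin{align}
\sigma\wedge\omega^{[r-1]}+\lambda\,\gamma\wedge\omega^{[r]}&=0,\label{poly}\\
-\eps\,\sigma\wedge\bar\sigma\wedge\omega^{[r-2]}
&=\big(|\sigma|^2-\lambda^2|\gamma|^2\big)\ud V,\label{id1}\\
\eps\,\ddb(\gamma\wedge\bar\gamma)\wedge\omega^{[r-1]}
&=\big(|\pt\gamma|^2+|\db\gamma|^2-2\lambda|\gamma|^2\big)\ud V.\label{id2}
\end{align}
\end{lem}

\begin{proof}
The first part of \eqref{norms} follows from the two expressions for $\square$ in
\eqref{KI}. The form $\db\gamma$ is an eigenform with
$\pt^*\db\gamma=-\db\pt^*\gamma=0$. So
$\|\pt\db\gamma\|^2=\lambda\|\db\gamma\|^2$, which is the second part.

By \eqref{KI}, $\Lambda\pt\gamma=i\db^*\gamma=0$ and
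$\Lambda\db\gamma=-i\pt^*\gamma=0$. Thus $\pt\gamma$ and $\db\gamma$ are
primitive. They are nonzero, so $p+q+1\le n$. Next,
\[
\Lambda\sigma=i[\Lambda,\pt]\db\gamma=-\db^*\db\gamma=-\lambda\gamma .
\]
Since $\Lambda L\gamma=r\gamma$, we can write
\[
\sigma=\tau-\frac\lambda r\,L\gamma,
\]
where $\tau$ is primitive of type $(p+1,q+1)$. In particular
$\tau\wedge\omega^{r-1}=0$, which proves \eqref{poly}.

The two summands of $\sigma$ are pointwise orthogonal and
$|L\gamma|^2=r|\gamma|^2$. Hence $|\sigma|^2=|\tau|^2+\lambda^2|\gamma|^2/r$. If
$r=1$, then $\tau=0$ and both sides of \eqref{id1} vanish. If $r\ge2$, the cross
terms on the left of \eqref{id1} vanish because $\tau\wedge\omega^{r-1}=0$. By
\eqref{HR}, \eqref{signs} and $\omega^2\wedge\omega^{[r-2]}=r(r-1)\omega^{[r]}$,
what remains is
\[
\Big(|\tau|^2-\frac{r-1}r\lambda^2|\gamma|^2\Big)\ud V
=\big(|\sigma|^2-\lambda^2|\gamma|^2\big)\ud V .
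\]

For \eqref{id2}, the Leibniz rule gives, with $d=p+q$,
\[
\ddb(\gamma\wedge\bar\gamma)=\sigma\wedge\bar\gamma+\gamma\wedge\bar\sigma
+i(-1)^d\,\pt\gamma\wedge\overline{\pt\gamma}
-i(-1)^d\,\db\gamma\wedge\overline{\db\gamma}.
\]
Wedge this with $\eps\,\omega^{[r-1]}$. By \eqref{poly} and its conjugate, each of
the first two terms becomes $-\lambda|\gamma|^2\ud V$. By \eqref{HR} and
\eqref{signs}, the last two become $|\pt\gamma|^2\ud V$ and $|\db\gamma|^2\ud V$.
\end{proof}

\subsection{Main results}\label{sec:main}
The first result has no hypothesis beyond the K\"ahler condition.

\begin{thm}\label{thm:lip}
Let $\omega$ and $\omega'=\omega+\ddb\xi$ be K\"ahler forms on $X$. For all
$0\le p,q\le n$ and $k\ge1$,
\[
\left|\frac1{\lk(\omega')}-\frac1{\lk(\omega)}\right|\le2\osc\xi .
\]
For each choice of $(n,p,q)$, the constant $2$ cannot be decreased.
\end{thm}

This allows the spectrum to be extended by continuity to singular metrics. Let
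$\theta$ be a K\"ahler form and let $T=\theta+\ddb\varphi\ge0$ be a current with
$\varphi$ continuous. By Richberg's theorem \cite[Ch.~I, \S5.E]{Dem}, applied to
small contractions of $\varphi$, there are smooth $\chi_l\to\varphi$ uniformly
with $\theta+\ddb\chi_l>0$. We define
\begin{equation}\label{defT}
\frac1{\lk(T)}:=\lim_{l\to\infty}\frac1{\lk(\theta+\ddb\chi_l)}\in[0,\infty).
\end{equation}
By Theorem \ref{thm:lip} this limit exists, is uniform in $k$, and depends only on
$T$. Hence $\lambda_1^{p,q}(T)>0$ and $\lk(T)\to\infty$ as $k\to\infty$. If $T$ is
a smooth K\"ahler form, these are its usual eigenvalues.

For the remaining results we use the following data.
\begin{enumerate}[(a)]
\item A K\"ahler form $\omega_X$ with $\int_X\omega_X^n=1$. Lebesgue norms of
functions are taken with respect to $\omega_X^n$.
\item For each K\"ahler form $\omega$, the probability measure
$\mu_\omega=\omega^n/\int_X\omega^n=f_\omega\,\omega_X^n$.
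\item A fixed exponent $\nu>n$ and the Nash entropy
$\cN(\omega)=\int_Xf_\omega|\log f_\omega|^\nu\,\omega_X^n$.
\end{enumerate}

\begin{thm}\label{thm:conv}
Let $\omega_j$ be K\"ahler forms with $\sup_j\cN(\omega_j)<\infty$. Suppose that
they converge in the sense of currents to $T$, and that $[T]$ is a K\"ahler class.
Then $T$ has a continuous potential and, for all $p,q$,
\[
\sup_{k\ge1}\left|\frac1{\lk(\omega_j)}-\frac1{\lk(T)}\right|\longrightarrow0 .
\]
\end{thm}

\begin{thm}\label{thm:bounds}
Let $K>0$. The following hold in every bidegree.
\begin{enumerate}[(i)]
\item Let $\mathcal C$ be a compact set of K\"ahler classes. There are numbers
$0<c_1\le c_2\le\cdots$ tending to infinity such that $\lk(\omega)\ge c_k$
whenever $[\omega]\in\mathcal C$ and $\cN(\omega)\le K$.
\item Fix a K\"ahler class and $\kappa>1$. There are $b,c,C>0$ such that any two
K\"ahler forms $\omega,\omega'$ in this class with
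$\|f_\omega\|_{L^\kappa},\|f_{\omega'}\|_{L^\kappa}\le K$ satisfy
\[
\lk(\omega)\ge c\,k^b,\qquad
\left|\frac1{\lk(\omega')}-\frac1{\lk(\omega)}\right|
\le C\|f_{\omega'}-f_\omega\|_{L^1}^{\,b}.
\]
For a weakly convergent sequence of such metrics, the heat traces converge at
every positive time.
\item Let $\pi:X\to(Y,\omega_Y)$ be a holomorphic submersion with connected fibers
onto a compact K\"ahler manifold. There is $c>0$ such that
$\lambda_1^{p,q}(\omega)\ge c$ whenever $\cN(\omega)\le K$ and
$[\omega]=[\pi^*\omega_Y+\delta\,\omega_X]$ for some $0<\delta\le1$.
\end{enumerate}
\end{thm}

\begin{rem}
\leavevmode
\begin{enumerate}
\item Theorem \ref{thm:lip} gives an $L^2$ estimate for $\db$ with no curvature
term. If $\omega=\theta+\ddb\varphi$ and $\theta$ are K\"ahler, every $\db$-exact
$(p,q)$-form $\beta$ equals $\db\alpha$ for some $\alpha$ with
\[
\|\alpha\|_\omega^2\le
\big(\lambda_1^{p,q}(\theta)^{-1}+2\osc\varphi\big)\|\beta\|_\omega^2 .
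\]
\item Along the normalized K\"ahler--Ricci flow on a Fano manifold, the Ricci
potentials have bounded oscillation by Perelman's estimate \cite{ST}. Therefore
$\lambda_1^{p,q}(\omega_t)\ge c/(1+t)$ in every bidegree.
\item For singular $T$, the numbers \eqref{defT} are defined by continuity, and the
value $\lk(T)=+\infty$ is allowed. We do not construct an operator on forms for
$T$.
\end{enumerate}
\end{rem}

\section{A-priori estimates for the potentials}\label{sec3}

This section converts an entropy bound into uniform control of potentials. The
statements are variants of Ko\l odziej's estimates \cite{Ko1,Ko2}, and they are not
needed for Theorem \ref{thm:lip}. We include short proofs because the cohomology
class has to vary.

Fix $A,K>0$, and let $\mathcal V$ be the set of K\"ahler forms with
$[\omega]\cdot[\omega_X]^{n-1}\le A$ and $\cN(\omega)\le K$. We use the scalar heat
kernel estimate of \cite[Theorem 2.2]{GPSS1}, in the form given in
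\cite[Theorem 3.1]{GPSS2}. It says that there are $C,N>0$ such that, for all
$\omega\in\mathcal V$, the kernel of $e^{-t\square}$ on functions with respect to
$\mu_\omega$ is at most $Ct^{-N}$ for $0<t\le1$.

\begin{lem}\label{lem:sup}
Let $\omega\in\mathcal V$.
\begin{enumerate}
\item If $u$ is smooth and $\omega+\ddb u\ge0$, then for $0<t\le1$,
\begin{equation}\label{supest}
\max u\le Ct^{-N}\int_X|u|\ud\mu_\omega+nt .
\end{equation}
\item If $\int_Xe^{a|u|}\omega_X^n\le B$ for some $a>0$, then for $M\ge e$,
\begin{equation}\label{L1est}
\int_X|u|\ud\mu_\omega\le M\|u\|_{L^1}+C(a,B,K,\nu)\,(\log M)^{1-\nu}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $\square u\le n$, so $u\le e^{-t\square}u+nt$. Now apply the heat
kernel estimate.

For (2), write $f=f_\omega$. The set $\{f\le M\}$ contributes at most
$M\|u\|_{L^1}$. The set $\{f>M,\ a|u|\le2\log f\}$ contributes at most
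$\frac2aK(\log M)^{1-\nu}$. On the remaining set $M<f\le e^{a|u|/2}$, so that
$|u|f\le C_ae^{3a|u|/4}\le C_aM^{-1/2}e^{a|u|}$.
\end{proof}

We also use three standard facts about quasi-plurisubharmonic functions
\cite[Ch.~8]{GZ}. Functions with $\ddb u\ge-A\omega_X$ and $|\sup u|\le A$ form a
compact subset of $L^1$. They satisfy $\int_Xe^{a|u|}\omega_X^n\le B$ for some
uniform $a,B>0$. Finally, if such functions $u_j$ converge in $L^1$ to $u$, and
$u\le\chi$ with $\chi$ continuous, then $\limsup_j\sup(u_j-\chi)\le0$ (Hartogs'
lemma).

\begin{prop}\label{prop:pot}
\leavevmode
\begin{enumerate}
\item Let $\theta\le A\omega_X$ and $\omega=\theta+\ddb\varphi$ be K\"ahler forms
with $\cN(\omega)\le K$. Then $\osc\varphi\le C(X,\omega_X,A,K,\nu)$. No lower bound
on $\theta$ is required.
\item In the setting of Theorem \ref{thm:conv}, choose a K\"ahler form
$\theta\in[T]$ and smooth forms $\theta_j\in[\omega_j]$ converging smoothly to
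$\theta$. Write $\omega_j=\theta_j+\ddb\varphi_j$ with $\max\varphi_j=0$. Then the
$\varphi_j$ converge uniformly to a function $\varphi$ with
$T=\theta+\ddb\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), normalize $\max\varphi=0$. By \eqref{L1est},
$\int|\varphi|\ud\mu_\omega\le C$. Now apply \eqref{supest} to $u=-\varphi$ with
$t=1$.

For (2), compactness and Hartogs' lemma show that $\varphi_j$ converges in $L^1$ to
the potential $\varphi$ of $T$ with $\sup\varphi=0$. By \cite{BK} there are smooth
$\chi_l\ge\varphi$ with $\theta+\ddb\chi_l>0$ and $\chi_l\to\varphi$ in $L^1$.
From \eqref{L1est} we get
\[
\lim_{l\to\infty}\limsup_{j\to\infty}\int_X|\chi_l-\varphi_j|\ud\mu_{\omega_j}=0 .
\]
For fixed $l$ and large $j$ we have
$\omega_j+\ddb(\chi_l-\varphi_j)=\theta_j+\ddb\chi_l>0$. So \eqref{supest} applies
to $\chi_l-\varphi_j$. Letting $j\to\infty$, then $l\to\infty$, then $t\to0$, we
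obtain
\[
\limsup_{l\to\infty}\limsup_{j\to\infty}\max(\chi_l-\varphi_j)\le0 .
\]
Hartogs' lemma gives $\limsup_j\max(\varphi_j-\chi_l)\le0$ for every $l$. Hence
$(\varphi_j)$ is a Cauchy sequence in the uniform norm.
\end{proof}

\section{Variation of the spectrum and passage to the limit}\label{sec4}

Let $\omega_0,\omega_1$ be K\"ahler forms, not necessarily cohomologous. Put
$h=\omega_1-\omega_0$ and $\omega_s=\omega_0+sh$. These forms are K\"ahler for $s$
in a neighborhood of $[0,1]$.

\begin{prop}\label{prop:var}
For $s$ in an open interval, let $\gamma_s$ be a lowest eigenform of $\omega_s$ of a
fixed type $(p,q)$, with unit norm and eigenvalue $\lambda(s)$. Assume that
$\gamma_s$ is continuous in $L^2$ and that $\lambda(s)$ is differentiable. Then, at
each $s$ and with the notation of Lemma \ref{lem:lowest},
\begin{equation}\label{varh}
\dot\lambda=-\eps\int_Xh\wedge\Big(\gamma\wedge\bar\sigma\wedge\omega^{[r-2]}
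+\lambda\,\gamma\wedge\bar\gamma\wedge\omega^{[r-1]}\Big).
\end{equation}
If $h=\ddb\xi$, then
\begin{equation}\label{varxi}
\dot\lambda=\int_X\xi\,\Big(\lambda^2|\gamma|^2+|\sigma|^2
-\lambda|\pt\gamma|^2-\lambda|\db\gamma|^2\Big)\ud V .
\end{equation}
\end{prop}

\begin{proof}
Fix $s_0$, and write $\omega,\gamma,\sigma,\lambda$ for the data at $s_0$. Take
equation \eqref{poly} at the parameter $s$, wedge it with $\bar\gamma$, and
integrate by parts. This gives
\[
\int_X\gamma_s\wedge\Big(\bar\sigma\wedge\omega_s^{[r-1]}
+\lambda(s)\,\bar\gamma\wedge\omega_s^{[r]}\Big)=0 .
\]
The bracket vanishes at $s=s_0$, by the conjugate of \eqref{poly}. Divide by
$s-s_0$ and let $s\to s_0$. Since $\frac{d}{ds}\omega_s^{[m]}=h\wedge\omega_s^{[m-1]}$,
we obtain
\[
\int_X\gamma\wedge\Big(\bar\sigma\wedge h\wedge\omega^{[r-2]}
+\lambda\,\bar\gamma\wedge h\wedge\omega^{[r-1]}
+\dot\lambda\,\bar\gamma\wedge\omega^{[r]}\Big)=0 .
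\]
By \eqref{HR}, $\eps\int\gamma\wedge\bar\gamma\wedge\omega^{[r]}=1$, and
\eqref{varh} follows.

Now let $h=\ddb\xi$ and integrate by parts in \eqref{varh}. The forms $\bar\sigma$
and $\omega$ are both $\pt$-closed and $\db$-closed. In particular
$\ddb(\gamma\wedge\bar\sigma)=\sigma\wedge\bar\sigma$, and therefore
\[
\dot\lambda=\int_X\xi\,\Big(-\eps\,\sigma\wedge\bar\sigma\wedge\omega^{[r-2]}
-\lambda\,\eps\,\ddb(\gamma\wedge\bar\gamma)\wedge\omega^{[r-1]}\Big).
\]
Substituting \eqref{id1} and \eqref{id2} gives \eqref{varxi}.
\end{proof}

The next lemma shows that Proposition \ref{prop:var} governs every eigenvalue, in
every bidegree, including multiple ones.

\begin{lem}\label{lem:branch}
The function $\lambda(s)=\lk(\omega_s)$ is positive and continuous on $[0,1]$.
Outside a finite set, it is locally the eigenvalue of a family of lowest eigenforms
as in Proposition \ref{prop:var}. The type of these forms may differ from $(p,q)$.
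\end{lem}

\begin{proof}
The positive square roots of the bundle maps comparing the $L^2$ products of
$\omega_s$ and $\omega_0$ depend analytically on $s$ and preserve types. Conjugating
$\square_{\omega_s}$ by them gives, in each bidegree, an analytic family of
self-adjoint elliptic operators on a fixed Hilbert space, with common domain $H^2$.
The Rellich--Kato theory \cite[Ch.~VII, \S3]{Kato} applies to this family. The
ordered eigenvalues are continuous in $s$, and the dimension of the kernel is
constant. So $\lambda(s)$ is positive and continuous.

Fix $s_0$. For $s$ near $s_0$, the eigenvalues near $\lambda(s_0)$, in all bidegrees
together, are the values of finitely many analytic functions. Each function comes
with analytic families of unit eigenforms of pure type. After shrinking the
interval, two of these functions that are not identical take different values at
every $s\ne s_0$. Hence, on each side of $s_0$, $\lambda(s)$ coincides with one of
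them.

Among the families of eigenforms belonging to that function, choose one, $\gamma_s$,
of least total degree. For $s\neq s_0$ the number $\lambda(s)$ is then not an
eigenvalue in any lower degree, so $\gamma_s$ is a lowest eigenform. The conclusion
follows from the compactness of $[0,1]$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:lip}]
Take $\omega_0=\omega$, $\omega_1=\omega'$ and $\lambda(s)=\lk(\omega_s)$. By Lemma
\ref{lem:branch}, formula \eqref{varxi} holds for all but finitely many $s$. It can
be written as
\[
\frac{d}{ds}\frac1{\lambda}
=\int_X\xi\,\Big(\frac{|\pt\gamma|^2}{\lambda}+\frac{|\db\gamma|^2}{\lambda}\Big)\ud V
-\int_X\xi\,\Big(|\gamma|^2+\frac{|\sigma|^2}{\lambda^2}\Big)\ud V .
\]
By \eqref{norms}, both brackets are nonnegative densities of total mass $2$. So both
integrals lie in $[2\min\xi,\,2\max\xi]$, and
$|\frac{d}{ds}\lambda^{-1}|\le2\osc\xi$. Integrate over $[0,1]$. Optimality of the
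constant is proved in Section \ref{sec:sharp}.
\end{proof}

To change the cohomology class we use the following form of Dodziuk's comparison
theorem \cite{Dod}.

\begin{lem}\label{lem:qi}
If $e^{-\delta}\omega_0\le\omega_1\le e^{\delta}\omega_0$, then
$|\log\lk(\omega_1)-\log\lk(\omega_0)|\le C_n\delta$.
\end{lem}

\begin{proof}
By \eqref{varh}, \eqref{norms} and the Cauchy--Schwarz inequality,
$|\dot\lambda|\le C_n\lambda\max|h|_{\omega_s}$. The eigenvalues of $h$ with respect
to $\omega_s$ lie between the two numbers
$(e^{\pm\delta}-1)/(1+s(e^{\pm\delta}-1))$. The integrals of these numbers over
$s\in[0,1]$ are $\pm\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Use the notation of Proposition \ref{prop:pot}(2), which shows that $\varphi$ is
continuous. Given $\delta>0$, choose a smooth $\chi$ with $|\chi-\varphi|\le\delta$
and $\theta+\ddb\chi>0$. Put
\[
\eta=\theta+\ddb\chi,\qquad \eta_j=\theta_j+\ddb\chi .
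\]
For large $j$ the form $\eta_j$ is K\"ahler and cohomologous to $\omega_j$. Theorem
\ref{thm:lip} and \eqref{defT} give, uniformly in $k$,
\[
\left|\frac1{\lk(\omega_j)}-\frac1{\lk(\eta_j)}\right|\le4\delta+o(1),
\qquad
\left|\frac1{\lk(\eta)}-\frac1{\lk(T)}\right|\le4\delta .
\]
Since $\eta_j\to\eta$ smoothly, Lemma \ref{lem:qi} gives
\[
\sup_k\left|\frac1{\lk(\eta_j)}-\frac1{\lk(\eta)}\right|
\le\frac{o(1)}{\lambda_1^{p,q}(\eta)} .
\]
Let $j\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(i)]
Let $c_k$ be the infimum of $\lk(\omega)$ over the family and over $(p,q)$. The
metrics in the family have bounded mass. So every sequence of them has a subsequence
converging weakly to a current $T$ with $[T]\in\mathcal C$, and Theorem
\ref{thm:conv} applies to this subsequence. If $c_1=0$, we would obtain a limit $T$
with $1/\lambda_1^{p,q}(T)=\infty$ for some $(p,q)$. If $(c_k)$ were bounded, the
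uniformity in $k$ would give a limit $T$ for which $1/\lk(T)$ does not tend to $0$.
Both contradict the properties of \eqref{defT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(ii)]
Let $\theta$ be a K\"ahler form in the class, and write $\omega=\theta+\ddb\varphi$
with $\max\varphi=0$. We use two theorems of Ko\l odziej. First, $\varphi$ is bounded
in $C^{a}$ for some $a\in(0,1)$, uniformly in $\omega$ \cite{Ko3}. Second, the
potentials of $\omega$ and $\omega'$ satisfy
$\osc(\varphi'-\varphi)\le C\|f_{\omega'}-f_\omega\|_{L^1}^{b}$ for some $b>0$
\cite{Ko2}. The second fact and Theorem \ref{thm:lip} give the stability estimate.

For the lower bound, Appendix \ref{app} provides, for every small $\rho>0$, a smooth
function $\chi$ such that
\begin{equation}\label{smoothing}
|\chi-\varphi|\le C\rho^a,\qquad
\rho^a\theta\le\theta+\ddb\chi\le C\rho^{-2}\theta .
\end{equation}
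Weyl's law for $\theta$ gives $\lk(\theta)\ge ck^{1/n}$. By Lemma \ref{lem:qi},
$\lk(\theta+\ddb\chi)\ge c\rho^Mk^{1/n}$ for some $M=M(n)$. Theorem \ref{thm:lip} then
yields
\[
\frac1{\lk(\omega)}\le C\big(\rho^a+\rho^{-M}k^{-1/n}\big).
\]
Take $\rho$ to be a small fixed multiple of $k^{-1/(n(M+a))}$, and decrease $b$ if
necessary.

An $L^\kappa$ bound implies an entropy bound. So the heat traces
$h^{p,q}+\sum_ke^{-t\lk}$ converge, by Theorem \ref{thm:conv} and dominated
convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(iii)]
Put $\theta_\delta=\pi^*\omega_Y+\delta\omega_X$. Proposition \ref{prop:pot}(1) and
Theorem \ref{thm:lip} give
\[
\frac1{\lambda_1^{p,q}(\omega)}\le\frac1{\lambda_1^{p,q}(\theta_\delta)}+C ,
\]
with $C$ independent of $\delta$. It remains to bound
$\lambda_1^{p,q}(\theta_\delta)$ from below as $\delta\to0$.

Split $TX$ into the vertical bundle and its $\omega_X$-orthogonal complement. The
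metric $\theta_\delta$ is uniformly bi-Lipschitz to the Riemannian submersion metric
$g_\delta=\pi^*g_Y\oplus\delta\,g_X|_{\mathrm{vert}}$. By \cite{Dod}, the Hodge--de
Rham eigenvalues of the two metrics are uniformly comparable.

The adiabatic limit theorem \cite{MM,For} (see also \cite{Lott}) states that the
number of eigenvalues of $g_\delta$ that vanish or tend to zero equals the dimension
of the $E_2$ term of the Leray spectral sequence. The other eigenvalues stay bounded
away from zero. For a K\"ahler submersion this spectral sequence degenerates at $E_2$
\cite{Del}. The number in question is therefore the sum of the Betti numbers of $X$,
and all these eigenvalues are exactly zero.
\end{proof}

\section{Sharpness and comparison with other limits}\label{sec5}

\subsection{The constant and the norm in Theorem \ref{thm:lip}}\label{sec:sharp}
On $\bP^1$ write $z=e^{t+i\vartheta}$ and consider metrics
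$\omega=\frac12f(t)\,dt\wedge d\vartheta$. For these,
$\square u=-(u_{tt}+u_{\vartheta\vartheta})/f$. The round metric corresponds to
\[
f_0=\phi_0''=\frac1{2\cosh^2t},\qquad \phi_0=\frac12\log(1+e^{2t}).
\]

Take $f(t)=\frac12\big(f_0(t-a)+f_0(t+a)\big)$ with $a$ large. The test function
$\max(-1,\min(t/a,1))$ shows that the first scalar eigenvalue satisfies
$\lambda\le3/a$. Fourier modes that depend on $\vartheta$ have eigenvalue at least
$1/\max f\ge2$. By Sturm--Liouville theory, $\lambda$ is therefore simple, and its
eigenfunction $u=u(t)$ is odd. Normalize $u$ so that $\int u^2f\ud t=1$. Then
$\int u'^2\ud t=\lambda$, and for $\xi=\xi(t)$ formula \eqref{varxi} reads
\[
\frac{d}{ds}\frac1\lambda=2\int\xi\,\big(\lambda^{-1}u'^2-u^2f\big)\ud t .
\]

Choose a smooth $\xi$ with $0\le\xi\le1$, equal to $1$ for $|t|\le a-\sqrt a$ and to
$0$ for $|t|\ge a-\sqrt a+1$. We have $u(t)^2\le\lambda|t|\le3$ on the support of
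$\xi$, so $\int\xi u^2f\to0$ as $a\to\infty$. The equation $-u''=\lambda fu$ gives
$u'(t)^2\le\lambda^2\int_{|t|}^\infty f$. Hence
\[
\lambda^{-1}\int_{|t|>a-\sqrt a}u'^2\ud t\le C\lambda\sqrt a\longrightarrow0 .
\]
Thus $\frac{d}{ds}\lambda^{-1}\to2$, while $\osc\xi=1$.

For general $(n,p,q)$, take the product with a fixed flat torus of dimension $n-1$.
The positive spectrum of a curve is the same in all four bidegrees, and the torus has
harmonic forms in every bidegree. So $\lambda_1^{p,q}=\lambda$ for large $a$. This
completes the proof of Theorem \ref{thm:lip}.

The uniform norm of $\xi$ cannot be replaced by an $L^r$ norm with $r<\infty$, nor by
the $W^{1,2}$ norm. To see this, take
\[
f(t)=(1-m)f_0(t)+mf_0(t+\ell),\qquad m=\ell^{-2/3},\qquad \ell\to\infty .
\]
The potential relative to the round metric is
$\xi=m\big(\phi_0(t+\ell)-\phi_0(t)-\ell\big)$. It satisfies
$|\xi|\le m(\phi_0(t)-t)$ and $\int\xi'^2\ud t\le m^2\ell$, so it tends to zero in all
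these norms. Now let $u$ equal $1$ for $t\le-\ell$ and $0$ for $t\ge-\ell/2$, and be
linear in between. Its energy is $2/\ell$ and its variance is at least $m/3$ for large
$\ell$. Hence $\lambda_1^{0,0}\le6\ell^{-1/3}\to0$. In particular, Theorem
\ref{thm:conv} fails if the entropy hypothesis is simply dropped.

\subsection{The Gromov--Hausdorff limit}
On $\mathbb C/\mathbb Z[i]$, with $z=x+iy$ and $\omega_0=i\,dz\wedge d\bar z$, consider
\[
\omega_j=F(jx)\,\omega_0,\qquad F(x)=1+\tfrac12\cos2\pi x .
\]
Then $\omega_j=\omega_0+\ddb\xi_j$ with $\xi_j=-\cos(2\pi jx)/(2\pi^2j^2)$. Theorem
\ref{thm:lip} gives
\[
\sup_k\left|\frac1{\lk(\omega_j)}-\frac1{\lk(\omega_0)}\right|\le\frac2{\pi^2j^2}.
\]
The distances, in contrast, converge to the flat Finsler metric given by the stable
norm \cite{Bur}. Vertical curves can follow the minima of $F(jx)$. So in the limit the
vertical circle has $1/\sqrt2$ times its $\omega_0$-length, and the Gromov--Hausdorff
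limit is not isometric to $(X,\omega_0)$. Products give examples in every dimension.

It is essential here that the complex structure is fixed. Consider instead the
Riemannian metrics $dx^2+F(jx)^2dy^2$. On functions of $x$, their Laplacians
homogenize \cite{JKO} to
\[
-\Big(\int_0^1F\cdot\int_0^1\frac1F\Big)^{-1}\frac{d^2}{dx^2},
\]
whereas the weak limit of the metrics gives $-d^2/dx^2$. In the K\"ahler case no such
correction appears, in any degree.

\section{Conclusion}
The reciprocal Hodge spectrum of a K\"ahler metric is a Lipschitz function of its
potential, with the optimal constant $2$. Every uniform estimate for the complex
Monge--Amp\`ere equation therefore becomes a spectral estimate for forms of all
degrees. Inside the K\"ahler cone this yields uniform eigenvalue bounds and spectral
convergence under an entropy bound alone. Near the boundary of the cone, Proposition
\ref{prop:pot}(1) and Theorem \ref{thm:lip} reduce the question of a uniform spectral
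gap to a single bounded reference metric in each class. We have carried out this last
step only for submersions, and the case of singular fibrations is not treated here.

\appendix
\section{Construction of the approximation \eqref{smoothing}}\label{app}

We use Richberg's gluing method and keep track of the constants. Let $\varphi$ be
bounded in $C^a$, with $\theta+\ddb\varphi\ge0$. Cover $X$ by finitely many coordinate
balls $U_i'\Subset U_i$ such that the $U_i'$ still cover $X$ and $\theta=\ddb g_i$
near $\overline{U_i}$. Choose smooth functions $\zeta_i\le0$ that vanish on $U_i'$ and
equal $-1$ near $\pt U_i$.

Let $k_\rho$ be a standard mollifier, and set
$\varphi_i=(\varphi+g_i)*k_\rho-g_i$ on $U_i$. Then $\theta+\ddb\varphi_i\ge0$, and
for a suitable $C_0\ge1$,
\[
|\varphi_i-\varphi|\le\eta:=C_0\rho^a,\qquad
|\nabla\varphi_i|\le C\rho^{a-1},\qquad
|\nabla^2\varphi_i|\le C\rho^{a-2}.
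\]

Let $M_\eta$ be the regularized maximum of \cite[Ch.~I, Lemma 5.18]{Dem}. It is
smooth, convex and nondecreasing, and it commutes with adding a common constant. It
lies between $\max$ and $\max+\eta$, and it ignores entries that are more than $2\eta$
below the maximum. Its second derivatives are $O(1/\eta)$. Define
\[
\tilde\chi=M_\eta\big((\varphi_i+5\eta\zeta_i)_i\big),
\]
using at each point the indices $i$ for which the point lies in $U_i$.

Near $\pt U_i$ the $i$-th entry is at most $\varphi-4\eta$, while the maximum is at
least $\varphi-\eta$. Hence $\tilde\chi$ is smooth on $X$. It satisfies
\[
|\tilde\chi-\varphi|\le2\eta,\qquad
\ddb\tilde\chi\ge-(1+C_1\eta)\theta,\qquad
|\nabla^2\tilde\chi|\le C\big(\rho^{a-2}+\rho^{2a-2}/\eta\big)\le C\rho^{-2}.
\]
For small $\rho$, the function $\chi=(1-(C_1+1)\eta)\,\tilde\chi$ satisfies
\eqref{smoothing}.

\end{document}
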